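\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\lan{\langle}
\def\ran{\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\title[Realization of metrics with bounded total curvature]{\bf Realization Of Metrics With Bounded Total Curvature By Differences Of Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexandrov proved that a surface in $\R^3$ given by a difference of convex functions (a DC surface) has bounded total curvature. We settle the converse. Every metric of bounded total curvature without cusps is locally induced on a spacelike DC surface in Minkowski space $\R^{3,1}$, namely on the graph of a convex function over a convex surface. The signature $(3,1)$ is optimal. In particular, there is a CAT(0) plane no open subset of which is isometric to a DC surface in any Euclidean space. We also prove a global embedding theorem for closed surfaces.
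\end{abstract}

\section{Introduction}
In \cite{A1,A2}, A.~D.~Alexandrov compared the intrinsic and extrinsic geometry of singular surfaces and obtained two basic results.

\begin{thm}[Alexandrov]\label{alex}
{\rm(1)} A length metric on a surface has nonnegative curvature if and only if it is locally isometric to a convex surface in $\R^3$.

{\rm(2)} The graph in $\R^3$ of a difference of two convex functions has bounded integral curvature.
\end{thm}

We call a surface without boundary, with a metric of bounded integral curvature, an \emph{Alexandrov surface}. Locally, these metrics are the uniform limits of smooth metrics with bounded $\|K\|_{L^1}$. Such a surface has a curvature measure $\omega$, and a point $o$ is a \emph{cusp} if $\omega(\{o\})=2\pi$. The intrinsic theory is well developed \cite{AZ,R,Sh}. Li, Sun and Tang \cite{LST} studied the convergence of such sequences by an intrinsic version of H\'elein's analysis of immersions, and Chen and Li \cite{CL} treated singular metrics.

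This paper goes from the metric back to an immersion. Does part (2) of Theorem \ref{alex} have a converse, which would extend part (1) to curvature of both signs? Two dense classes of metrics suggest that it does. Smooth metrics are realized smoothly in Euclidean space \cite{N}, and polyhedral metrics are realized by piecewise linear maps into $\R^3$ \cite{BZ}. Neither construction has estimates that allow a passage to the limit. Fillastre and Slutskiy \cite{FS} realized nonpositively curved closed surfaces as convex surfaces in flat Lorentzian $3$-manifolds. We know of no earlier realization theorem of this kind for general Alexandrov surfaces.

Let $\R^{p,q}$ be $\R^{p+q}$ with a form $\lan\cdot,\cdot\ran$ having $p$ positive and $q$ negative squares. We write $|\cdot|$ and $\cdot$ for the Euclidean norm and product. Following \cite{VZ}, we say that a map $G$ from a plane disk to $\R^{p,q}$ is \emph{controlled} by a function $b$ if $b+e\cdot G$ is convex whenever $|e|\le1$. For smooth maps this means $|D^2G(\xi,\xi)|\le D^2b(\xi,\xi)$ for all $\xi$. A map is \emph{DC} if it is locally controlled. Equivalently, its components are locally differences of convex functions.

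A \emph{spacelike DC surface} is a DC map $G$ on a disk such that, for some $\lambda>0$,
$$
g_G:=\lan dG,dG\ran\ge\lambda g_{euc}\quad a.e.
$$
Folds and self-intersections are allowed. A Lipschitz curve $\gamma$ has length $\int\lan(G\circ\gamma)',(G\circ\gamma)'\ran^{1/2}$, and these lengths define a distance $d_G$ (see Lemma \ref{length}). We say that a space $X$ is \emph{realizable at $o$ in $\R^{p,q}$} if a neighborhood of $o$ is isometric to an open subset of such a disk with the distance $d_G$.

Our main theorem says that the converse holds if one timelike direction is allowed.

\begin{thm}\label{main1}
Let $X$ be a surface with a length metric. The following are equivalent.
\begin{itemize}
\item[{\rm(a)}] $X$ is an Alexandrov surface without cusps.
\item[{\rm(b)}] $X$ is realizable at each point in some $\R^{p,q}$.
\item[{\rm(c)}] $X$ is realizable at each point in $\R^{3,1}$ by a map $F=(\varphi,\tau)$ of the following form: $\varphi$ is a bi-Lipschitz map onto an open subset of the boundary $S$ of a convex body in $\R^3$, and $\tau\circ\varphi^{-1}$ is convex along shortest paths of $S$.
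\end{itemize}
\end{thm}

Thus every such metric is locally $g_S-d\tau^2$, with $S$ and $\tau$ both convex. In Euclidean space the converse is false, in every codimension.

\begin{thm}\label{main2}
For any $\epsilon>0$ there are continuous Riemannian metrics $g^-$ and $g^+$ on $\R^2$, with $|g^\pm-g_{euc}|\le\epsilon$ and total absolute curvature at most $\epsilon$, such that:
\begin{itemize}
\item[{\rm(1)}] $g^-$ is {\rm CAT(0)} and is not realizable at any point in any $\R^N$;
\item[{\rm(2)}] $g^+$ has nonnegative curvature and is not realizable at any point in any $\R^{2,N}$.
\end{itemize}
\end{thm}

Together the two theorems determine all the admissible signatures.

\begin{cor}
All Alexandrov surfaces without cusps are locally realizable in $\R^{p,q}$ if and only if $p\ge3$ and $q\ge1$.
\end{cor}

There is also a global result, in the manner of Nash's theorem.

\begin{thm}\label{main3}
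Let $X$ be a closed Alexandrov surface without cusps. Then $X$ has an atlas of bi-Lipschitz charts with DC transition maps, and a bi-Lipschitz embedding into $\R^{12,6}$ which is DC in these charts and preserves the length of every Lipschitz curve.
\end{thm}

\begin{rem}
We do not claim that $(12,6)$ is optimal. Theorem \ref{main2} concerns DC surfaces, and does not exclude realizations in rougher classes.
\end{rem}

The proof of Theorem \ref{main1} starts from Bakelman's Chebyshev nets \cite{Ba,BIM,SD}. In these coordinates the Christoffel symbols are dominated by the Hessian of a convex function. Two Monge--Amp\`ere equations then write the metric as a signed sum of squares of differentials of DC functions. The function controlling them yields a $\tau$ for which $g+d\tau^2$ has positive curvature, and Theorem \ref{alex}(1) applies. The passage through $g+d\tau^2$ was used by Wang and Yau \cite{WY} for smooth metrics, with the positivity of curvature as a hypothesis.

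Theorem \ref{main2} rests on the fact that a triangle has only homothetic Minkowski summands. If the subdifferential of a control function at a point is a triangle, then every function it controls has nonnegative Monge--Amp\`ere mass there. We build a curvature measure that forces every control function to have nearly triangular subdifferentials after blowup.

Section 5 contains applications to DC coordinates, to sequences of smooth metrics, and to the equation $\det D^2v=-\mu$.

\section{Preliminary}

We write $D_r(x)$ for an open disk, $D_r=D_r(0)$, and $\rho_n$ for standard mollifiers. The following facts are classical; see also \cite{F,T}.

\begin{thm}\label{classical}
{\rm(1)} \cite{AZ} Let $g_n$ be smooth metrics on a disk with bounded $\|K(g_n)\|_{L^1}$, whose distances converge uniformly near each point to a distance $d$ inducing the usual topology. Then $d$ defines an Alexandrov surface, and $K(g_n)d\mu_{g_n}\to\omega$ weakly. At a cusp, the $r$-balls have area $o(r^2)$.

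{\rm(2)} \cite{R} An Alexandrov surface is locally given by the distance $d_u$ of a metric $e^{2u}|dz|^2$ with $-\Delta u=\omega$. If $u$ is, up to a constant, the logarithmic potential of a compactly supported measure, and $|\Delta u|(\C)<2\pi$, then $d_{u*\rho_n}\to d_u$ uniformly near each point.

{\rm(3)} \cite{A1,AZ} If $\omega\ge0$ and there are no cusps, then each point has a neighborhood isometric to an open subset of the boundary of a convex body in $\R^3$, or of a doubly covered plane convex domain.
\end{thm}

For symmetric $2\times2$ matrices, let $\det(A,B)$ be the symmetric bilinear form with $\det(A,A)=\det A$. It is nonnegative when $A,B\ge0$. Expanding $\det(B\pm A,B'\pm A')\ge0$ gives
\begin{equation}\label{mixed}
-B\le A\le B,\quad -B'\le A'\le B'\quad\Longrightarrow\quad|\det(A,A')|\le\det(B,B').
\end{equation}
A convex function $a$ has the Monge--Amp\`ere measure $M(a)(E)=|\partial a(E)|$, which is weakly continuous under locally uniform convergence \cite{Fi}. By polarization we obtain a bilinear measure $M(v,w)$ for DC functions, with $M(a,a)=M(a)$. For smooth functions its density is $\det(D^2v,D^2w)$.

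For a symmetric tensor $g$ put
$$
\mathcal Cg=\partial_1\partial_2g_{12}-\tfrac12\partial_2^2g_{11}-\tfrac12\partial_1^2g_{22},\qquad
(\Gamma_k)_{ij}=\tfrac12(\partial_ig_{jk}+\partial_jg_{ik}-\partial_kg_{ij}).
$$
Both are linear in $g$. For $g=dw^2$ they equal $\det D^2w$ and $\partial_kw\,D^2w$. For a smooth metric,
\begin{equation}\label{intrinsic}
K\det g=\mathcal Cg-g^{kl}\det(\Gamma_k,\Gamma_l).
\end{equation}
If $g=g_G$ with $G$ smooth, and $\Pi$ is the projection onto the normal space, then
\begin{equation}\label{gauss}
K\det g=\sum_{\alpha,\beta}\lan\Pi e_\alpha,\Pi e_\beta\ran\det(D^2G^\alpha,D^2G^\beta).
\end{equation}

\begin{lem}\label{length}
Let $G$ be controlled by $b$. Let $g_n\ge\lambda g_{euc}$ be smooth metrics of one of the following kinds:
\begin{itemize}
\item[{\rm(A)}] $g_n=g_G*\rho_n$;
\item[{\rm(B)}] $g_n=g_{G_n}$, where $G_n$ is smooth and controlled by $b_n$, and $G_n\to G$, $b_n\to b$ locally uniformly.
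\end{itemize}
Then every Lipschitz curve $\gamma$ satisfies
\begin{equation}\label{speed}
\lan(G\circ\gamma)',(G\circ\gamma)'\ran=\lim_{n\to\infty}g_n(\gamma',\gamma')\quad a.e.,
\end{equation}
and this is the square of its speed for $d_G$. Near each point, $d_{g_n}\to d_G$ uniformly and $\|K(g_n)\|_{L^1}$ is bounded.
\end{lem}

\begin{proof}
Work on a smaller closed disk. There the $d_{g_n}$ are uniformly bi-Lipschitz to the Euclidean distance, so a subsequence converges to a length metric $d$.

Take $t$ at which $\gamma$, $b\circ\gamma$ and $G\circ\gamma$ are differentiable. Put $x=\gamma(t)$, $\xi=\gamma'(t)$ and $e=(G\circ\gamma)'(t)$. We may assume $\xi\ne0$. The convex functions $b$ and $b+G^\alpha$ have two-sided derivatives at $x$ in the direction $\xi$. Directional derivatives of convex functions are upper semicontinuous \cite[Theorem 24.5]{Ro}. Hence $\partial_\xi G(y)\to e$, and in case (B) $\partial_\xi G_n(y)\to e$, as $y\to x$ and $n\to\infty$.

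Set $\psi_n=\lan G*\rho_n,e\ran$ in case (A) and $\psi_n=\lan G_n,e\ran$ in case (B). As $y\to x$ and $n\to\infty$, we have at $y$
$$
g_n(\xi,\xi)\to\lan e,e\ran,\qquad d\psi_n-g_n(\xi,\cdot)\to0 .
$$
The first limit gives \eqref{speed} and $d(x,x+s\xi)\le s\lan e,e\ran^{1/2}+o(s)$ as $s\downarrow0$. By the second, $\psi_n$ has Lipschitz constant at most $\lan e,e\ran^{1/2}+o(1)$ for $g_n$ near $x$. Therefore
$$
(\lan e,e\ran^{1/2}+o(1))\,d(x,x+s\xi)\ge\lan G(x+s\xi)-G(x),e\ran=s\lan e,e\ran+o(s).
$$
So $\gamma$ has $d$-speed $\lan e,e\ran^{1/2}$. It follows that $d=d_G$ near each interior point, whatever the subsequence.

In case (B), \eqref{mixed} and \eqref{gauss} give $|K(g_n)|\le C\det D^2b_n$ a.e. The integral of the right side is locally bounded because $\Lip b_n$ is. In case (A), approximation of $G$ shows that $\mathcal Cg_G=\sum\pm M(G^\alpha,G^\alpha)$ and $\pm\Gamma_k\le(\Lip G)D^2b$ as distributions. By linearity, the symbols of $g_n$ satisfy
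\begin{equation}\label{christoffel}
\pm\Gamma_k\le(\Lip G)\,D^2(b*\rho_n).
\end{equation}
Now \eqref{mixed} and \eqref{intrinsic} give $|K(g_n)|\le C|\mathcal Cg_G|*\rho_n+C\det D^2(b*\rho_n)$.
\end{proof}

Case (A) and Theorem \ref{classical}(1) show that $d_G$ defines an Alexandrov surface. It has no cusps, since it is locally bi-Lipschitz to the plane. This proves (b)$\Rightarrow$(a) in Theorem \ref{main1}.

\begin{lem}\label{paths}
In Lemma \ref{length}, let $\gamma$ be a sufficiently short shortest path for $d_G$, of constant speed. Then $\gamma$ is the uniform limit of $C^2$ curves $\gamma_n$ whose covariant accelerations for $g_n$ tend to $0$ uniformly.
\end{lem}

\begin{proof}
Let $\gamma_n$ minimize $\int_0^1(g_n(c',c')+|c-\gamma|^2)$ among curves $c$ in the closed disk with the endpoints of $\gamma$. Compare with broken geodesics through the points $\gamma(i/N)$. This bounds the upper limit of the minimum by $d_G(\gamma(0),\gamma(1))^2$. The lower limit of the first term alone is at least this number. Hence $\gamma_n\to\gamma$ in $L^2$, and uniformly by the energy bound. For large $n$ the curve $\gamma_n$ is interior, and its Euler--Lagrange equation is $\nabla_{\gamma_n'}\gamma_n'=g_n^{-1}(\gamma_n-\gamma)$.
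\end{proof}

We call a function \emph{geodesically convex} if it is convex along every shortest path of constant speed in its domain. The next lemma says that the class of DC functions is intrinsic. Comparisons of Euclidean and geodesic midpoints were used for a similar purpose in \cite{P,RZ}.

\begin{lem}\label{tame}
Let $G$ be controlled by $b$, with $g_G\ge\lambda g_{euc}$ and $\Lip G\le L$. There are $\eta_0,C>0$, depending only on $\lambda$ and $L$, with the following property. Near any point $x$ with $\diam\partial b(x)<\eta_0$:
\begin{itemize}
\item[{\rm(1)}] each DC function is a difference of two geodesically convex Lipschitz functions;
\item[{\rm(2)}] if $\psi$ is Lipschitz and geodesically convex, then $\psi+C(\Lip\psi)b$ is convex.
\end{itemize}
\end{lem}

\begin{proof}
Use the metrics (A), and put $b_n=b*\rho_n$. By \eqref{christoffel}, the curves of Lemma \ref{paths} satisfy
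$$
|\gamma_n''|\le C_0B_n+o(1),\qquad B_n=D^2b_n(\gamma_n',\gamma_n'),\quad C_0=C_0(\lambda,L).
$$
Take $\eta_0=1/(4C_0)$. After subtracting an affine function, $|\nabla b|\le\eta_0$ near $x$. Then $(b_n\circ\gamma_n)''\ge\frac34B_n-o(1)$. For convex $f$ we have $((f*\rho_n)\circ\gamma_n)''\ge-C_0(\Lip f)B_n-o(1)$. So $b$ and $f+2C_0(\Lip f)b$ are geodesically convex, which proves (1).

Let $y,z$ be near $x$. Let $m=\frac{y+z}2$, let $s$ be the midpoint of a shortest path from $y$ to $z$, and put $\delta=\frac12(b(y)+b(z))-b(m)$. Taking $f$ linear above, we get
$$
|s-m|\le2C_0(\delta+b(m)-b(s))\le2C_0\delta+\tfrac12|s-m|.
$$
Hence $\psi(m)\le\frac12(\psi(y)+\psi(z))+4C_0(\Lip\psi)\delta$. This is the midpoint convexity of the function in (2), with $C=4C_0$.
\end{proof}

\section{Realization in Minkowski space}

Fix $\alpha\in(0,\frac\pi2]$. In the next two lemmas $\epsilon$ is small and the constants may depend on $\alpha$. The first is a smooth form of Bakelman's theorem \cite{Ba,BIM,SD}. We prove it together with the estimates we need.

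\begin{lem}\label{net}
Let $h$ be a smooth complete conformal metric on $\C$ with $\|K\|_{L^1}\le\epsilon$. Assume that each of the lines $\R$ and $e^{i\alpha}\R$ has total absolute geodesic curvature at most $\epsilon$. Then there is a diffeomorphism $f:\R^2\to\C$, taking the positive and negative half-axes to the corresponding halves of these lines, such that
$$
f^*h=dx^2+2\cos\theta\,dx\,dy+dy^2,
$$
\begin{equation}\label{angle}
|\theta-\alpha|\le3\epsilon,\quad\iint|\theta_{xy}|\le\epsilon,\quad
\int\sup_y|\theta_x|\,dx\le2\epsilon,\quad\int\sup_x|\theta_y|\,dy\le2\epsilon .
\end{equation}
\end{lem}

\begin{proof}
On the axes, let $f$ parametrize the two lines by arc length. Solve the Goursat problem $\nabla_{\partial_x}f_y=0$. The equation preserves $|f_x|_h=|f_y|_h=1$, so the image of a bounded set stays in a fixed compact set. Picard iteration therefore works on squares of a locally uniform size, and gives a smooth solution on $\R^2$.

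Let $\theta$ be the angle from $f_x$ to $f_y$. Where $0<\theta<\pi$, we have $\theta_{xy}=-K\sin\theta$, and the coordinate lines have geodesic curvatures $-\theta_x$ and $\theta_y$. Integration gives \eqref{angle} on any square $[-R,R]^2$ on which $f$ is an injective immersion.

Suppose the supremum $R_*$ of such $R$ is finite. By continuity \eqref{angle} holds on $[-R_*,R_*]^2$, so $f$ is an immersion there. A straight segment of unit Euclidean speed in this square has total absolute geodesic curvature at most
$$
C\int(|\theta_x|x'^2+|\theta_y|y'^2)\,dt\le C\epsilon .
$$
If $f$ took the same value at its endpoints, its image would contain a simple loop with one corner. Gauss--Bonnet would give $2\pi\le\pi+C\epsilon$. Hence $f$ is an injective immersion on the closed square, and so on a larger one. This shows $R_*=\infty$. Since $f^*h$ is complete, $f$ is onto.
\end{proof}

\begin{lem}\label{squares}
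Let $\theta$ be smooth and satisfy \eqref{angle}. There is a smooth map $E:D_{1/2}\to\R^{3,3}$, controlled by a function $b$, such that
$$
\lan dE,dE\ran=2(\cos\theta-\cos\alpha)\,dx\,dy,\qquad\Lip E+\Lip b\le C\sqrt\epsilon .
$$
\end{lem}

\begin{proof}
Put $\phi=\cos\theta-\cos\alpha$. Then $|\phi|\le3\epsilon$ and $\iint|\phi_{xy}|\le C\epsilon$. Also $|\phi_x|\le m_1(x)$ and $|\phi_y|\le m_2(y)$, where $\int m_i\le2\epsilon$. Let $w_\pm$ be the convex solutions of
$$
\det D^2w_\pm=\tfrac12\Big(\sqrt{\phi_{xy}^2+\epsilon^2}\pm\phi_{xy}\Big)\ \text{ in }D_1,\qquad w_\pm|_{\partial D_1}=0 .
$$
They are smooth, and $|w_\pm|\le C\sqrt\epsilon$ by Alexandrov's maximum principle \cite{Fi}. Thus $\Lip w_\pm\le C\sqrt\epsilon$ on $D_{3/4}$.

The tensor $h=2\phi\,dx\,dy-dw_+^2+dw_-^2$ satisfies $\mathcal Ch=0$. By Saint-Venant's condition, $h_{ij}=\partial_iV_j+\partial_jV_i$ for a smooth $V$ with values in $\R^2$. We normalize it by $V(0)=0$ and $DV(0)=\frac12h(0)=O(\epsilon)$. The matrices $D^2V_k$ are the symbols $\Gamma_k$ of $h$. So on $D_{3/4}$,
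$$
|D^2V(\xi,\xi)|\le m_1(x)\xi_1^2+m_2(y)\xi_2^2+C\sqrt\epsilon\,D^2(w_++w_-)(\xi,\xi).
$$
The right side is the Hessian of a convex function $b'$ with $\Lip b'\le C\epsilon$. Integrating along rays gives $|V|\le C\epsilon$. The functions $b'+V_k$ are convex with oscillation at most $C\epsilon$, so $\Lip V\le C\epsilon$ on $D_{1/2}$. With $s=\sqrt\epsilon$, take
$$
E=\Big(w_+,\ s(x,y)+\frac V{2s}\ ;\ w_-,\ s(x,y)-\frac V{2s}\Big),\qquad b=w_++w_-+\frac{b'}s .\qedhere
$$
\end{proof}

We now realize a neighborhood of any point that is not a cusp as a small DC perturbation of a round cone.

\begin{pro}\label{chart}
Let $X$ be an Alexandrov surface and $\Theta=2\pi-\omega(\{o\})>0$. Put $\sigma=(2\pi/\Theta)^2-1>-1$, and fix $k\ge4$ with $\alpha=\Theta/k\le\frac\pi2$. For any $\eta>0$, $X$ is realized at $o$, with $o$ corresponding to $0$, by a map
$$
G(x)=(x,\ |x|v_0,\ E(x))\in\R^2\oplus\R v_0\oplus\R^{3k,3k}.
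$$
Here $\lan v_0,v_0\ran=\sigma$ (with $v_0=0$ if $\sigma=0$), and $E$ is controlled by a function $b$ with $\Lip E,\Lip b\le\eta$.
\end{pro}

\begin{proof}
\emph{Step 1: each sector lies in a plane of small total curvature.}
Near $o$ the metric is $|z|^{2\beta}e^{2u}|dz|^2$. Here $\Theta=2\pi(1+\beta)$, and $u$ is a harmonic function plus the potential of a finite measure with no atom at $0$. Cut the $z$-disk into $k$ equal closed sectors $S_j$. Fix one of them, say $0\le\arg z\le2\pi/k$. In the coordinate $\zeta=z^{1+\beta}/(1+\beta)$ it becomes $0\le\arg\zeta\le\alpha$, and the metric on $-\alpha<\arg\zeta<2\alpha$ is $e^{2u}|d\zeta|^2$.

Let $\bar u$ be the mean of $u$ over the circles $|z|=const$. Let $\chi(\arg\zeta)$ be a cutoff supported in $(-\alpha,2\alpha)$ and equal to $1$ near $[0,\alpha]$. On a full disk in the $\zeta$-plane put
$$
\tilde u=\bar u+\chi\,(u-\bar u).
$$
We claim that $\Delta\tilde u$ is a finite measure near $0$, with no atom at $0$. Suppose first that $u=\log|z-w|$ with $w\ne0$. Then
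$$
\bar u=\log\max(|z|,|w|),\qquad u-\bar u=\log|1-(z/w)^{\pm1}|,
$$
with the sign chosen so that $|z/w|^{\pm1}\le1$. On the cylinder with coordinate $\log z$, the last function is a translate of a fixed $W^{1,1}$ function, which decays exponentially together with its derivatives. The mass of the Laplacian is conformally invariant. Hence $\Delta\tilde u$ has no atom at $0$, and its mass is bounded independently of $w$. For harmonic $u$ the same decay holds as $z\to0$. Integration in $w$ proves the claim.

On a small disk, $\tilde u$ is thus the potential of a measure of small mass plus a harmonic function $H$. Cutting off $H-H(0)$ at radius $r$ adds mass $O(r)$ to the Laplacian. So for any $\epsilon>0$ we find $u'$ on $\C$ with $u'=\tilde u$ near $0$, such that $u'$ is a constant plus the potential of a compactly supported measure and $|\Delta u'|(\C)\le\epsilon$.

\emph{Step 2: coordinates on a sector.}
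Put $u_n=u'*\rho_n$. The metric $e^{2u_n}|d\zeta|^2$ is complete. The total absolute geodesic curvature of a line is the integral of the absolute normal derivative of $u_n$, which is at most $\epsilon/2$. Lemmas \ref{net} and \ref{squares} give maps $f_n$ and $E_n$. With $I(x,y)=x+ye^{i\alpha}\in\R^2$, the metric pulled back by $f_n$ is induced by $(I,E_n)$.

After adding constants and passing to a subsequence, the $E_n$ and their control functions converge. Call the limits $E^j$ and $b^j$. By Lemma \ref{length}(B) and Theorem \ref{classical}(2), the $f_n^{-1}$ subconverge near $0$ to an isometric embedding of $d_{u'}$ into $d_{(I,E^j)}$. Its image is open by invariance of domain, and it takes each of the four sectors into the corresponding quadrant. Its inverse therefore restricts to a homeomorphism $f^j$ from the closed quadrant onto $S_j$, near the vertices.

The distance of $X$ agrees locally with $d_{u'}$ around each point of $S_j\setminus\{o\}$ near $o$. The length of a curve through $o$ is the sum of the lengths of its excursions from $o$. So for a Lipschitz curve $\gamma$ in the quadrant near $0$, the squared speed of $f^j\circ\gamma$ in $X$ is
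\begin{equation}\label{sector}
|(I\circ\gamma)'|^2+\lan(E^j\circ\gamma)',(E^j\circ\gamma)'\ran\quad a.e.
\end{equation}
By \eqref{speed}, the second term vanishes for a.e.\ $t$ at which $\gamma(t)$ lies on an axis. In particular, $f^j$ parametrizes the sides of $S_j$ by arc length.

\emph{Step 3: gluing.}
The map $x\mapsto(x,|x|v_0)$ induces on $\R^2$ the cone metric $|dx|^2+\sigma\,(d|x|)^2$, of angle $\Theta$. Take $k$ equally spaced rays. They cut the cone into flat sectors of angle $\alpha$. Let $x_j$ be the function that is linear on each flat sector, equals arc length on the $j$-th ray, and vanishes on the other rays. The map $H_j=(x_j,x_{j+1})$ takes the $j$-th sector onto the quadrant and the rest of the plane into the axes. On that sector $I\circ H_j$ is an isometry.

In polar coordinates, a function $rh(\vartheta)$ is convex exactly when $h+h''\ge0$. Hence $H_j$ is controlled by $b_0=C|x|+C\sum_i|x\cdot n_i|$, where the $n_i$ are normal to the rays. For $|e|\le1$, the function $b^j+e\cdot E^j$ is a supremum of affine functions of slope at most $C\sqrt\epsilon$. It follows that $E^j\circ H_j$ is controlled by $b^j\circ H_j+C\sqrt\epsilon\,b_0$. So
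$$
E=(E^1\circ H_1,\dots,E^k\circ H_k)
$$
has the required bounds when $\epsilon$ is small.

The maps $f^j\circ H_j$ agree on the rays and define a homeomorphism $\Psi$ from a neighborhood of $0$ onto a neighborhood of $o$. Away from the vertex it is locally bi-Lipschitz, with a uniform constant, on each closed sector. Both spaces are length spaces, so $\Psi$ is bi-Lipschitz near $0$.

Let $\gamma$ be a Lipschitz curve. At a.e.\ time when $\gamma$ is in the $j$-th closed sector, the speed of $\Psi\circ\gamma$ is given by \eqref{sector} for $H_j\circ\gamma$. The other components $E^i\circ H_i$ contribute nothing, since $H_i\circ\gamma$ then lies on the axes. Thus $\Psi$ preserves lengths, and is an isometry for $d_G$ near $0$.
\end{proof}

{\it The proof of Theorem \ref{main1}:}
It remains to prove (a)$\Rightarrow$(c). Take $G$ from Proposition \ref{chart}. Replace $b$ by $b+\frac\eta2|x|^2$, so that $D^2b\ge\eta$ and $\Lip b\le2\eta$. Add a new spacelike unit vector $e$, orthogonal to the target of $G$, and set
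$$
\tau=|x|+Ab,\qquad\hat G=G+\tau e=x+|x|v+Abe+E,\qquad v=v_0+e .
$$
We will choose $A$ large and then $\eta$ small. Define $\hat G_n$ and $\tau_n$ by replacing $|x|$, $b$, $E$ with $r_n=(|x|^2+n^{-2})^{1/2}$, $b*\rho_n$, $E*\rho_n$. Put $R=D^2r_n\ge0$ and $B=D^2(b*\rho_n)\ge\eta$.

Consider first the plane $\{\xi+dr_n(\xi)v\}$. With $s=|\nabla r_n|^2\in[0,1]$ and $N=1+(1+\sigma)s$, its normal projection satisfies
$$
\lan\Pi v,\Pi v\ran=\frac{1+\sigma}N,\qquad\lan\Pi v,\Pi e\ran=\frac1N,\qquad\lan\Pi e,\Pi e\ran=\frac{1+\sigma s}N .
$$
Since $\sigma>-1$, all three numbers are at least $2c$ for some $c=c(\sigma)>0$. The tangent plane of $\hat G_n$ differs from this plane by $O((A+1)\eta)$. When that quantity is small, the three numbers for the tangent plane are at least $c$, and $\Pi$ is bounded. By \eqref{mixed} and \eqref{gauss}, the metric $\hat g_n$ induced by $\hat G_n$ satisfies
\begin{align*}
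K(\hat g_n)\det\hat g_n&\ge c\det R+(2cA-C)\det(R,B)+\big(cA^2-C(A+1)\big)\det B,\\
\mathrm{Hess}_{\hat g_n}\tau_n&=\lan\Pi D^2\hat G_n,\Pi e\ran\ge cR+(cA-C)B .
\end{align*}
Here $C$ depends only on $\sigma$ and $k$. Fix $A$ so large that
\begin{equation}\label{positive}
K(\hat g_n)\det\hat g_n\ge\det B\ge\eta^2,\qquad\mathrm{Hess}_{\hat g_n}\tau_n\ge\eta\,g_{euc},
\end{equation}
and then fix $\eta$ small.

By Lemma \ref{length}(B) and Theorem \ref{classical}(1), the curvature measure of $d_{\hat G}$ is nonnegative, and is positive on every open set. A doubly covered domain is flat on a dense open set, so it is excluded in Theorem \ref{classical}(3). We obtain an isometry $\varphi$ from a small disk, with the distance $d_{\hat G}$, onto an open subset of the boundary $S$ of a convex body. By \eqref{positive} and Lemma \ref{paths}, $\tau\circ\varphi^{-1}$ is geodesically convex. For $F=(\varphi,\tau)\in\R^{3,1}$ and any Lipschitz curve $\gamma$, we have a.e.
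\begin{align*}
\lan(F\circ\gamma)',(F\circ\gamma)'\ran&=\lan(\hat G\circ\gamma)',(\hat G\circ\gamma)'\ran-((\tau\circ\gamma)')^2\\
&=\lan(G\circ\gamma)',(G\circ\gamma)'\ran .
\end{align*}

We still have to show that $\varphi$ is DC. Near $\varphi(0)$, after a rotation, $S$ is the graph $y_3=f(y_1,y_2)$ of an $L$-Lipschitz convex function. In particular $\varphi$ is bi-Lipschitz into $\R^3$. On the graph of $f*\rho_n$, the functions $y_3$, $y_3+y_1/L$ and $y_3+y_2/L$ have nonnegative Hessian. By Lemma \ref{paths}, they are geodesically convex on $S$. Let $\psi$ be one of them, composed with $\varphi$.

The map $\hat G$ is controlled by $\hat b=|v||x|+(A+1)b$, and $\diam\partial\hat b(x)\le4(A+1)\eta$ for $x\ne0$. If $\eta$ was taken small enough, Lemma \ref{tame}(2) shows that $\psi+C\hat b$ is locally convex on the punctured disk, with one constant $C$. It is then convex on all segments avoiding $0$, and by continuity on the whole disk. Hence $\varphi$ is DC.
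\qed

\medskip
{\it The proof of Theorem \ref{main3}:}
Cover $X$ by finitely many of the charts just constructed, with distinct centers. Remove from each chart the centers of the others. The map $G$ is controlled by $|v_0||x|+b$, so for small $\eta$, Lemma \ref{tame} applies away from the center. It therefore applies in both charts at any point of an overlap. A function which is DC in one chart is locally a difference of geodesically convex Lipschitz functions, so it is DC in the other. Thus the transition maps are DC. Recall that compositions of DC maps are DC \cite{H}; in particular, so are smooth functions of DC functions.

Since $\dim X=2$, the cover has a finite open refinement made of three families, each consisting of pairwise disjoint sets. Let $W_i$ be the union of the $i$-th family. Translating the local realizations apart, we get injective, locally bi-Lipschitz, length preserving DC maps $F_i:W_i\to\R^{3,1}$. Choose DC functions $\chi_i\ge0$ with compact support in $W_i$ and $\sum\chi_i^2=1$. As in the smooth theory \cite{Gr}, extra directions of both signs absorb the cutoff errors. Put
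$$
\mathbf F_i=\Big(\chi_iF_i,\ \tfrac12\chi_i(1-\lan F_i,F_i\ran),\ \tfrac12\chi_i(1+\lan F_i,F_i\ran)\Big)\in\R^{3,1}\oplus\R^{1,1}.
$$
Along any Lipschitz curve,
$$
\lan\mathbf F_i',\mathbf F_i'\ran=\lan(\chi_iF_i)',(\chi_iF_i)'\ran-\chi_i'\,(\chi_i\lan F_i,F_i\ran)'=\chi_i^2\lan F_i',F_i'\ran\quad a.e.
$$
So $\mathbf F=(\mathbf F_1,\mathbf F_2,\mathbf F_3):X\to\R^{12,6}$ preserves lengths. From $\mathbf F$ we recover $\chi_i$ linearly, and then $F_i$ by division where $\chi_i>0$. Hence $\mathbf F$ is injective and locally bi-Lipschitz. By compactness it is bi-Lipschitz.
\qed

\section{Metrics which cannot be realized}

For $l\ge2$ put $z_l=(0,\frac1l)$ and
$$
\pi_l=\frac{1-l^{-2}}2\big(\delta_{(-1,0)}+\delta_{(1,0)}\big)+l^{-2}\delta_{z_l}.
$$
The obstruction is contained in the following lemma.

\begin{lem}\label{triangle}
Given $T,h_0,\kappa>0$, the following holds for all large $l$. Let $a$ be a $T$-Lipschitz convex function on $\R^2$ with $M(a)=h\pi_l$, where $h\ge h_0$. Then every function $v$ controlled by $a$ satisfies
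$$
M(v,v)(\{z_l\})>-\kappa M(a)(\{z_l\}).
$$
\end{lem}

\begin{proof}
The constants in this proof depend only on $T$ and $h_0$. The closure $\Omega$ of $\partial a(\R^2)$ is a convex body of area $h$ contained in $\overline{D_T}$. The closed sets $A_\pm=\partial a(\pm1,0)$ and $A_0=\partial a(z_l)$ cover $\Omega$ up to a null set, so they cover it. A point $p\in\Omega$ therefore lies in the subdifferential at an atom $z$ exactly when $p\cdot z-a(z)$ is the largest of the three values. After a translation of the $p$-plane,
$$
A_\pm\subset\{\pm p_1\ge0\},\qquad A_0=\Omega\cap W,\qquad W=\{l|p_1|\le p_2\}.
$$

The line $p_1=0$ has area at least $h_0/3$ of $\Omega$ on each side. By convexity it meets $\Omega$ in a chord of length at least $c$. For the same reason, the upper and lower boundaries of $\Omega$ are $C$-Lipschitz graphs over $|p_1|\le c$, and $\Omega\subset\{p_2\le H+C|p_1|\}$, where $(0,H)$ is the top of the chord.

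Since $|A_0|>0$, we have $H>0$ for large $l$. If $H\ge c/2$, then $A_0$ contains the rectangle
$$
|p_1|\le\frac c{4l},\qquad H-\frac c4\le p_2\le H-\frac c8 .
$$
This is impossible for large $l$, because $|A_0|=hl^{-2}$. So $0<H<c/2$, and
$$
W\cap\Big\{p_2\le\frac H{1+C/l}\Big\}\subset A_0\subset W\cap\Big\{p_2\le\frac H{1-C/l}\Big\}.
$$
Thus, after a linear map, $A_0$ tends to a fixed triangle $\Delta$ as $l\to\infty$.

Put $B_\pm=\partial(a\pm v)(z_l)$. Then $B_++B_-=2A_0$, and
$$
\frac{M(v,v)(\{z_l\})}{M(a)(\{z_l\})}=\frac{|B_+|+|B_-|}{2|A_0|}-1 .
$$
Take any sequence of such data with $l\to\infty$. After the linear maps and translations, the $B_\pm$ subconverge to convex sets with sum $2\Delta$. The summands of a triangle are homothetic to it \cite{Sc}, so the limits are translates of $(1\pm t)\Delta$ for some $t\in[-1,1]$. The ratio above then tends to $t^2\ge0$.
\end{proof}

We now construct the metrics. Let $\pi_1$ be the uniform probability measure on the vertices of a regular $16$-gon inscribed in the unit circle. Choose a sequence $l(k)$, $k\ge0$, with $l(k)=1$ exactly for even $k$, and with each $l\ge2$ occurring infinitely often. Let $\delta_k\downarrow0$, where $\delta_0$ is a small absolute constant, and define
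$$
R_0=1,\qquad r_k=\delta_kR_k,\qquad\ell_k=\delta_kr_k,\qquad R_{k+1}=\delta_k\ell_k .
$$

We form a tree. Each node $Q$ has a center $c_Q$ and a mass $m_Q$, and the root has center $0$ and mass $1$. A node $Q$ of generation $k$ has one child for each atom $z$ of $\pi_{l(k)}$, with center $c_Q+\ell_kz$ and mass $m_Q\pi_{l(k)}(\{z\})$. Put
$$
B_Q=\overline{D_{r_k}(c_Q)},\qquad B_Q^*=D_{R_k}(c_Q).
$$
The disks $B^*_{Q'}$ of the children of $Q$ are disjoint and lie in $B_Q$. Let $\nu$ be the probability measure on the limiting Cantor set with $\nu(B_Q)=m_Q$. At an even step a line meets at most two of the sixteen disks $B_{Q'}$, so $\nu$ vanishes on lines.

Choose translated and scaled copies $\nu_j$ of $\nu$ with disjoint supports, such that every open set contains the root disk $B^*$ of some copy. Put $\mu=\sum t_j\nu_j$, where $t_j>0$ and $\sum t_j\le\epsilon$. We may assume that $\epsilon$ is small. Define
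$$
\theta^\pm=\frac\pi2\mp\mu\big((-\infty,x]\times(-\infty,y]\big),\qquad g^\pm=dx^2+2\cos\theta^\pm\,dx\,dy+dy^2 .
$$
These metrics are continuous. Replacing $\mu$ by $\mu*\rho_n$ gives smooth complete metrics $g_n^\pm$, which converge uniformly to $g^\pm$ and have curvature measures $\pm\mu*\rho_n$. Hence $g^\pm$ has curvature measure $\pm\mu$, the metric $g^-$ is CAT(0), and $g^+$ has nonnegative curvature.

\medskip
{\it The proof of Theorem \ref{main2}:}
Suppose that $\Phi$ is an isometry from an open subset of $(\R^2,g^\mp)$ onto an open subset of a disk with distance $d_G$. In the case of $g^-$, the target of $G$ is $\R^N$ and we put $\iota=1$. In the case of $g^+$, it is $\R^{2,N}$ and we put $\iota=-1$. In both cases $\iota\lan\cdot,\cdot\ran$ is positive definite on the normal space of a spacelike plane, and the curvature measure of $d_G$ satisfies
\begin{equation}\label{sign}
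\iota\omega=-\Phi_*\mu .
\end{equation}

\emph{Step 1: localization.}
Let $a$ control $G$ locally. At a point where $a$ is differentiable, so are the convex functions $a\pm G^\alpha$, and $dG$ is continuous there. Choose such a point in the image of $\Phi$, and linear coordinates in which $g_G$ is Euclidean at this point. On a small disk around it, the mollifications of $G$ are uniformly spacelike. Moreover, $\Phi$ distorts Euclidean distances there by a factor $1+O(\epsilon)$.

Choose a copy $\nu_j$ whose root disk is carried well inside this disk, and put $t=t_j$. From now on, $\nu$ denotes $\Phi_*\nu_j$, the $c_Q$ are the images of the centers, and $R_k,r_k,\ell_k$ are the scales of this copy. The round disks $B_Q$ and $B_Q^*$ about the new centers have the same nesting and disjointness properties as before.

For $x\in\operatorname{supp}\nu$, let $Q_k(x)$ be the node of generation $k$ whose disk contains $x$. Any two disks $B_Q^*$ are nested or disjoint, so the Lebesgue differentiation theorem holds for this family. Put $h(x)=\frac{dM(a)}{d\nu}(x)$. By \eqref{sign}, for $\nu$-a.e.\ $x$ and $Q=Q_k(x)$,
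\begin{equation}\label{density}
|M(a)-h(x)\nu|(B_Q^*)+|\iota\omega+t\nu|(B_Q^*)=o(m_Q)\qquad(k\to\infty).
\end{equation}

Apply \eqref{gauss} to $G*\rho_n$, and pass to the limit by Lemma \ref{length}(B) and Theorem \ref{classical}(1). By \eqref{mixed} we get $|\omega|\le CM(a)$, so $h>0$ $\nu$-a.e. If $a$ is differentiable at $x$, the coefficients in \eqref{gauss} converge, as $n\to\infty$ and the base point tends to $x$. After multiplication by $\iota$, their limit is a positive semidefinite matrix. Diagonalizing it, we find numbers $\lambda_i\ge0$ and functions $v_i=e_i\cdot G$ with $|e_i|=1$ such that
\begin{equation}\label{frozen}
\Big|\iota\omega-\sum_i\lambda_iM(v_i,v_i)\Big|\le o(1)M(a)\quad\text{on }D_r(x),\qquad r\to0 .
\end{equation}
Each $v_i$ is controlled by $a$.

\emph{Step 2: the gradient images do not become too thin.}
Put $s_Q=\diam\partial a(B_Q)$ and $S_k=\sum\sqrt{m_Q}\,s_Q$, the sum being over generation $k$. We claim that
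\begin{equation}\label{bounded}
\sup_kS_k<\infty .
\end{equation}
For odd $k$ there are three children and $s_{Q'}\le s_Q$, so $S_{k+1}\le\sqrt3\,S_k$.

Let $k$ be even. Let $\Omega_Q$ be the convex hull of $\partial a(B_Q)$, and $w_Q$ its least width. Let $e$ be a unit vector along a strip of width $w_Q$ containing $\Omega_Q$. For a child $Q'$, let $J_{Q'}$ be the smallest interval containing $e\cdot\partial a(B_{Q'})$. Then $s_{Q'}\le|J_{Q'}|+w_Q$.

No three vertices of the $16$-gon are collinear, and $\Phi$ has small distortion. So among any three children there are two, $Q'$ and $Q''$, such that $e\cdot(x'-x'')\ge c\ell_k$ for all $x'\in B_{Q'}$ and $x''\in B_{Q''}$. Subgradients at these points satisfy $(p'-p'')\cdot(x'-x'')\ge0$. Hence $e\cdot(p'-p'')\ge-Cw_Q$, and $|J_{Q'}\cap J_{Q''}|\le Cw_Q$. The set covered by three or more of the intervals therefore has length at most $Cw_Q$. This gives
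\begin{equation}\label{split}
\sum_{Q'}s_{Q'}\le2s_Q+Cw_Q .
\end{equation}

To estimate $w_Q$, translate so that $c_Q=0$. Let $p\in\Omega_Q$ have distance more than $\delta_ks_Q$ from $\partial\Omega_Q$. For $|y|=R_k$, there are $x\in B_Q$ and $p'\in\partial a(x)$ with $(p'-p)\cdot y>\delta_ks_QR_k=s_Qr_k$. Then
$$
a(y)\ge a(x)+p'\cdot(y-x)\ge a(0)+p'\cdot y-s_Qr_k>a(0)+p\cdot y .
$$
So $a(y)-p\cdot y$ has a minimum inside $B_Q^*$, that is, $p\in\partial a(B_Q^*)$. A plane convex set of least width $w$ contains a disk of radius $w/3$. Therefore
$$
w_Q\le3\delta_ks_Q+3M(a)(B_Q^*)^{1/2}.
$$
The children have mass $m_Q/16$, and the disks $B_Q^*$ of one generation are disjoint. So \eqref{split} and the Cauchy--Schwarz inequality give
$$
S_{k+1}\le\Big(\frac12+C\delta_k\Big)S_k+C .
$$
Since $\sqrt3/2<1$ and $\delta_k\to0$, this proves \eqref{bounded}.

Now $S_k=\int s_{Q_k(x)}m_{Q_k(x)}^{-1/2}\,d\nu(x)$. Apply Fatou's lemma first along $\{k:l(k)=l\}$, and then as $l\to\infty$. For $\nu$-a.e.\ $x$ we find $T<\infty$ and infinitely many $l$ such that
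\begin{equation}\label{good}
s_{Q_k(x)}\le T\sqrt{m_{Q_k(x)}}\quad\text{for infinitely many $k$ with }l(k)=l .
\end{equation}
Fix such an $x$ which also satisfies \eqref{density} and $h(x)>0$. Since $m_{Q_k(x)}\to0$, \eqref{good} shows that $a$ is differentiable at $x$. So \eqref{frozen} holds.

\emph{Step 3: blowup.}
Fix $l\ge2$ as in \eqref{good}, let $k\to\infty$ along the corresponding indices, and write $Q=Q_k(x)$. Choose $p\in\partial a(c_Q)$. Since $2\partial a=\partial(a+v_i)+\partial(a-v_i)$, there are $p_i$ with $p\pm p_i\in\partial(a\pm v_i)(c_Q)$. Set
$$
a_k(y)=\frac{a(c_Q+\ell_ky)-a(c_Q)-\ell_kp\cdot y}{\ell_k\sqrt{m_Q}},
$$
and define $v_{i,k}$ in the same way from $v_i$ and $p_i$. Then $a_k$ is $T$-Lipschitz on $D_{1/\delta_k}$, it controls $v_{i,k}$, and $|v_{i,k}|\le a_k$. Passing to a subsequence, we get limits $a_\infty$ and $v_{i,\infty}$ on $\R^2$. This rescaling divides Monge--Amp\`ere measures by $m_Q$.

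The tensors $g_G$ and $g^\mp$ are continuous at $x$ and $\Phi^{-1}(x)$. So the rescalings of the isometry $\Phi$ subconverge to a linear map $\Lambda$, which is $2$-bi-Lipschitz. The rescalings of $\nu/m_Q$ then converge to $\Lambda_*\pi_l$. By \eqref{density}, \eqref{frozen} and weak continuity,
$$
M(a_\infty)=h(x)\Lambda_*\pi_l,\qquad\sum_i\lambda_iM(v_{i,\infty},v_{i,\infty})=-t\Lambda_*\pi_l .
$$
In particular $\sum\lambda_i>0$. For some $i$, the functions $\tilde a=a_\infty\circ\Lambda$ and $\tilde v=v_{i,\infty}\circ\Lambda$ satisfy
$$
M(\tilde v,\tilde v)(\{z_l\})\le-\kappa M(\tilde a)(\{z_l\}),\qquad\kappa=\frac t{h(x)\sum\lambda_i}.
$$
Here $\tilde a$ is $2T$-Lipschitz, it controls $\tilde v$, and $M(\tilde a)=|\det\Lambda|h(x)\pi_l$ with $|\det\Lambda|\ge\frac14$. The numbers $T$, $h(x)$ and $\kappa$ do not depend on $l$. For large $l$ this contradicts Lemma \ref{triangle}.
\qed

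\section{Some applications}

\subsection{DC coordinates and convex functions}
Perelman \cite{P} constructed DC coordinates with a $BV$ metric tensor on the regular part of a space with curvature bounded below. Lytchak and Nagano \cite{LN} did so for geodesically complete spaces with curvature bounded above. For Alexandrov surfaces, bi-Lipschitz charts were known \cite{BL,BIM}, and the Sobolev regularity of isothermal charts is studied in \cite{AB,LST}. We obtain a DC structure with no one-sided curvature bound, and it includes the conical points.

\begin{cor}
An Alexandrov surface without cusps has an atlas of bi-Lipschitz charts with DC transition maps, in which the metric tensor is locally in $L^\infty\cap BV$. Each point has a neighborhood with a Lipschitz function $\tau$ and a constant $c>0$ such that $(\tau\circ\gamma)''\ge c$ along every unit speed shortest path $\gamma$ in it.
\end{cor}

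\begin{proof}
Construct the atlas as for Theorem \ref{main3}, using a locally finite cover. In each chart $dG\in L^\infty\cap BV$ locally, so the same holds for $g_G$. In the notation of \eqref{positive}, the metrics $g_n=\hat g_n-d\tau_n^2$ are of kind (B) for $G$, and
$$
\mathrm{Hess}_{g_n}\tau_n=(1+|d\tau_n|_{g_n}^2)\,\mathrm{Hess}_{\hat g_n}\tau_n\ge\eta\,g_{euc}.
$$
Apply Lemma \ref{paths}. The $g_n$-speeds of its curves converge uniformly to the speed of $\gamma$, since their energies converge and their accelerations tend to $0$.
\end{proof}

\subsection{A smooth sequence with small total curvature}
The metrics $g_n^-$ of Section 4 are smooth, have $K\le0$ and $\|K\|_{L^1}\le\epsilon$, and converge uniformly. Each embeds smoothly in a fixed Euclidean space by \cite{N}. The embeddings admit no uniform DC bound, even after a change of coordinates.

\begin{cor}
Let $\psi_n:D_r\to\R^2$ be smooth and uniformly bi-Lipschitz, with $\psi_n(0)$ bounded. Let $G_n:D_r\to\R^N$ be smooth isometric immersions of $\psi_n^*g_n^-$, controlled by $b_n$. Then $\Lip b_n\to\infty$.
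\end{cor}

\begin{proof}
Otherwise, after adding constants, a subsequence of $(\psi_n,G_n,b_n)$ converges. By Lemma \ref{length}(B), the limit realizes $g^-$ at some point in $\R^N$. This contradicts Theorem \ref{main2}.
\end{proof}

\subsection{The equation $\det D^2v=-\mu$}
Every finite positive measure is locally the Monge--Amp\`ere measure of a convex function \cite{Fi}. For negative measures there is no such existence theorem in the DC class, even for systems.

\begin{cor}
Let $\mu$ be the measure of Section 4. On no nonempty open set do there exist DC functions $v_1,\dots,v_N$ with $\sum_iM(v_i,v_i)=-\mu$.
\end{cor}

\begin{proof}
Let $a$ control all the $v_i$ on a small disk. Repeat the proof of Theorem \ref{main2} with $\Phi$ the identity and $\iota\omega$ replaced by $-\mu$. In this case \eqref{frozen} holds with $\lambda_i=1$ and no error term.
\end{proof}

\end{document}
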